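\documentclass[11pt]{article}
\usepackage{times,bm,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\tr{{\mathrm T}} \def\rd{{\mathrm d}} \def\E{{\mathrm E}} \def\Pr{{\mathrm P}}
\def\Om{O_{\mathrm m}} \def\Te{T_{\mathrm{esc}}} \def\Ts{T_{\mathrm{sep}}}

\begin{document}
\title{The Exact Time to Escape from Stochastic Trapping in On-line Independent Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Existing analyses of on-line Independent Component Analysis (ICA) show that, for restricted choices of learning rate, a kurtotic source is found in $N^3$ iterations up to logarithmic factors, where $N$ is the data dimension. Here the learning time is determined to within a factor $1+o(1)$ and optimised over learning rate schedules. Two cases are solved, neither of which has a finite set of order parameters: a Hebbian unit with $n=N^\gamma$ non-Gaussian sources ($0<\gamma\le1$), and the equivariant algorithm with a square de-mixing matrix and one non-Gaussian source ($n=N$). In both, the shortest escape time over deterministic schedules with $\eta=O(1/N)$ is proved to be
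\[
\left(\frac{2\pi}{9\sqrt3}\right)^{3}\frac{a}{b^2}\,\frac{N^3}{\ln^2 n}\ ,
\]
where $a$ and $b$ are explicit constants fixed by the non-linearity and the kurtosis. Adaptive learning rates can gain at most a constant factor. For constant learning rates there is a sharp transition at $\eta_c=8(b/a)N^{-2}\ln n$. Below it the escape time is self-averaging, and above it the escape time grows with an exponent larger than three. The limiting time and the exponent are both calculated. For a cubic non-linearity the same results hold for the time needed to recover a source to any fixed accuracy.

\section{Introduction}

On-line algorithms for independent component analysis (ICA) search for non-Gaussian projections of the data, using each example once. In high dimensions a random initial projection is almost Gaussian, and the time needed to find a source is dominated by the escape from this initial state. \citet{rattray02} described the escape of a Hebbian algorithm as a diffusion in a quartic potential. For one projection and one non-Gaussian source he concluded that a learning rate of order $N^{-2}$ and a time of order $N^3$ are required. He left open whether likelihood-based algorithms, which estimate a square de-mixing matrix, are trapped in the same way. \citet{basalyga03} extended the diffusion picture to a fixed number of projections and sources.

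Several rigorous results have appeared since. \citet{wang17} obtained the scaling limit for learning rates of order $1/N$. The general theory of \citet{benarous21}, applied to ICA by \citet{ricci25}, places the learning time for a single source between orders $N^3$ and $N^3\ln^2N$ for small constant learning rates. \citet{li21} treat the cubic Hebbian rule with $N$ non-Gaussian sources. Up to logarithms, their transient analysis runs on the time-scale $N^3$ and their final guarantee requires $N^4$ examples. That work, like related studies of problems with several hidden directions \citep{benarous24,ren25}, uses a learning rate small enough for the initial conditions to decide the outcome. The closest prediction to the present results is due to \citet{brito26}. He obtained the scaling $N^3/\ln^2 n$ for $n$ sources heuristically, by assuming that the source with the largest initial overlap is learned and following its mean dynamics.

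In this paper that scaling is proved, with matching upper and lower bounds which determine the constant. The fastest learning turns out to exploit rare fluctuations, and it is almost twice as fast as the mean dynamics would suggest. The critical learning rate for trapping and the trapping time above it are also obtained. All of the results hold for the orthogonal form of the equivariant algorithm of \citet{cardoso96}, which answers Rattray's question for that algorithm in the single source case. The proofs deal directly with the discrete algorithms and do not assume a diffusion approximation.

\section{Data model}

The examples are independent and already sphered, $\bm x=\bm A\bm s$, where the mixing matrix $\bm A$ is orthogonal and $\bm s$ has $N$ independent components. The last $N-M$ components are standard Gaussian. The first $M$ share a fixed distribution with all moments finite and
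\begin{equation}
\langle s\rangle=\langle s^3\rangle=0\ ,\qquad \langle s^2\rangle=1\ ,\qquad \kappa_4\equiv\langle s^4\rangle-3\neq0\ .
\end{equation}
Uniform and Laplace sources are examples. It is not assumed that $M\ll N$.

\section{Algorithms}

The non-linearity $\phi$ is odd and has four continuous derivatives of at most polynomial growth. Its sign is chosen so that
\begin{equation}
b\equiv\tfrac16\kappa_4\langle\phi'''(z)\rangle>0\ ,\qquad z\sim{\cal N}(0,1)\ ,
\end{equation}
which is possible for both $\pm y^3$ and $\pm\tanh y$.

The first algorithm is the one-unit Hebbian rule \citep{hyva98} with exact normalisation,
\begin{equation}
\bm w^{t+1}=\frac{\bm w^t+\eta_t\phi(y^t)\bm x^t}{|\bm w^t+\eta_t\phi(y^t)\bm x^t|}\ ,\qquad y=\bm w\cdot\bm x\ .
\label{hebb}
\end{equation}
(No update is made if the denominator vanishes.) It is studied for $M=\lfloor N^\gamma\rfloor$ with $0\le\gamma\le1$. Thus $\gamma=0$ is the single source model and $\gamma=1$ is the model in which every source is non-Gaussian. For this rule define
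\[
\bm R=\bm A^\tr\bm w\ ,\qquad n=M\ ,\qquad a=\langle\phi^2(z)\rangle\ .
\]

The second algorithm is the equivariant rule for an orthogonal $N\times N$ matrix $\bm W$ with outputs $\bm y=\bm W^\tr\bm x$,
\begin{equation}
(\bm W^{t+1})^\tr=(\bm I-\tfrac12\eta_t\bm\Omega)^{-1}(\bm I+\tfrac12\eta_t\bm\Omega)(\bm W^t)^\tr\ ,\qquad
\bm\Omega=\bm\phi(\bm y)\bm y^\tr-\bm y\bm\phi(\bm y)^\tr\ .
\label{equi}
\end{equation}
To first order this is the rotation update of \citet{cardoso96}, and the Cayley form keeps $\bm W$ exactly orthogonal. When $\phi$ is the derivative of a log-density it is natural gradient ascent of the likelihood \citep{amari96} on the orthogonal group. It is studied for $M=1$. With $\bm A_1$ the first column of $\bm A$, define
\[
\bm R=\bm W^\tr\bm A_1\ ,\qquad n=N\ ,\qquad\gamma=1\ ,\qquad a=2\left(\langle\phi^2(z)\rangle-\langle\phi'(z)\rangle^2\right) .
\]

In each case the initial weights are uniformly random, so that $\bm R$ starts uniformly distributed on the unit sphere. A source is recovered when one of $|R_1|,\dots,|R_n|$ approaches one. Learning rates satisfy $0\le\eta_t\le\mu/N$ for an arbitrary constant $\mu$. A \emph{schedule} is any deterministic sequence of such rates, and may depend on $N$. An \emph{adaptive} rate may also depend on all earlier examples, and even on $\bm A$.

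\section{Dynamics for large input dimension}

Let $L=\ln N$ and introduce the scaled overlaps, learning rate and time,
\begin{equation}
\rho_j=R_j\sqrt{N/L}\ ,\qquad \eta=\frac{b}{a}\frac{\lambda L}{N^2}\ ,\qquad \tau=ht\quad\mbox{with}\quad h=\frac{b^2L^2}{aN^3}\ .
\label{scale}
\end{equation}
The escape time $\Te$ is the first $t$ at which $\max_{j\le n}|R_j|\ge L^3/\sqrt N$. The step from there to recovery of a source is considered in section~\ref{sec_sym}.

The following picture motivates the results, which are proved in the appendices. While most overlaps are small, each $\rho_j$ has drift $\lambda\rho_j^3-\frac12\lambda^2\rho_j$ and variance $\lambda^2/L$ per unit of $\tau$. Large deviation theory \citep{freidlin} then suggests that it follows a path
\begin{equation}
\frac{\rd r}{\rd\tau}=\lambda r^3-\tfrac12\lambda^2r+\lambda u
\label{path}
\end{equation}
with probability roughly $N^{-I}$, where the cost of the path is
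\begin{equation}
I(\tau)=\tfrac12r(0)^2+\tfrac12\int_0^\tau u^2\,\rd\tau'\ .
\label{cost}
\end{equation}
There are $N^\gamma$ overlaps, so any path of cost below $\gamma$ should be followed by one of them. The escape time should therefore be the shortest time in which such a path can reach infinity. The Hamiltonian of this problem is
\begin{equation}
H(\rho,p,\lambda)=p\left(\lambda\rho^3-\tfrac12\lambda^2\rho\right)+\tfrac12\lambda^2p^2\ .
\end{equation}

\subsection{Optimal learning rate schedule}

Variational optimisation of learning rates was used for deterministic order parameter dynamics by \citet{saad97}. Here the optimisation must include the fluctuation $u$. Define
\begin{equation}
k=\frac{2\pi}{9\sqrt3}\ ,\qquad T_*=k^3\,\frac{a}{b^2}\,\frac{N^3}{\ln^2n}\ ,\qquad k^3\approx0.0655\ .
\end{equation}

\begin{theorem}\label{th1}
For either algorithm and any $\epsilon>0$, the following hold with probability tending to one as $N\to\infty$.
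\begin{enumerate}
\item[(i)] If $\gamma>0$, then for any schedule $\Te\ge(1-\epsilon)T_*$.
\item[(ii)] If $\gamma>0$, then for a suitable schedule $\Te\le(1+\epsilon)T_*$.
\item[(iii)] If $\gamma\ge0$, then for any adaptive rate $\Te\ge(1-\epsilon)k^3(a/b^2)N^3/\ln^2(nN^2)$.
\end{enumerate}
\end{theorem}

The constant arises as follows. For $0<p<\rho$ the maximum of $H$ over $\lambda$ is $p\rho^6/(2(\rho-p))$. Setting it equal to a constant $E>0$ gives
\begin{equation}
p_*(r)=\frac{r}{1+r^6/(2E)}\ ,\qquad \lambda=r^2+\frac{2E}{r^4}\ ,\qquad u=\lambda p_*\ ,\qquad\frac{\rd r}{\rd\tau}=\tfrac12\lambda^2r\ ,
\label{opt}
\end{equation}
which solves equation~(\ref{path}). The integrals of $(1+w^3)^{-1}$ and $(1+w^3)^{-2}$ over $w>0$ are $3k$ and $2k$. Substituting $r^2=(2E)^{1/3}w$, the path from zero to infinity therefore has
\begin{equation}
\mbox{cost }\ k(2E)^{1/3}\ ,\qquad\mbox{duration }\ k(2E)^{-2/3}\ ,\qquad\int_0^\infty p_*\,\rd r=\tfrac32k(2E)^{1/3}\ .
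\label{ints}
\end{equation}
A cost of $\gamma$ gives the duration $k^3/\gamma^2$, which corresponds to $T_*$. The schedule in part (ii) is equation~(\ref{opt}) with its two ends truncated. It starts high, falls to a minimum and then rises again, and it requires no knowledge of $\bm A$.

If one instead follows the mean dynamics of the largest initial overlap, as in the argument of \citet{brito26}, then $u=0$, $r(0)^2=2\gamma$ and at best $\rd r/\rd\tau=r^5/2$. This gives $1/8$ in place of $k^3$, which is too large by a factor of about $1.91$.

The best non-linearity also follows. Since $\langle\phi'''\rangle=\langle(z^3-3z)\phi\rangle$, the Cauchy--Schwarz inequality gives $a/b^2\ge6/\kappa_4^2$ for the Hebbian rule and $a/b^2\ge12/\kappa_4^2$ for the equivariant rule. Equality holds for $\phi(y)=\pm(y^3-3y)$.

\subsection{Escape with a constant learning rate}

Now let $\lambda>0$ be fixed and write $v(r)=r^3-\frac12\lambda r$. The positive root of $H=E$, and the corresponding solution of equation~(\ref{path}), are given by
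\begin{equation}
p_E(r)=\frac{\sqrt{v^2+2E}-v}{\lambda}\ ,\qquad u=\lambda p_E\ ,\qquad\frac{\rd r}{\rd\tau}=\lambda\sqrt{v^2+2E}\ .
\label{const}
\end{equation}
One has $p_E(r)\ge r$ exactly when $r\le r_E\equiv(E/\lambda)^{1/4}$. Define
\begin{equation}
S(E)=\int_0^\infty\min(r,p_E(r))\,\rd r\ ,\qquad\mbox{so that}\qquad S'(E)=\int_{r_E}^\infty\frac{\rd r}{\lambda\sqrt{v^2+2E}}\ .
\end{equation}
Along the path $\frac12u^2=p_E\,\rd r/\rd\tau-E$. If it starts from $r_E$, it thus reaches infinity at time $S'(E)$ with cost $S(E)-ES'(E)$. The function $S$ is strictly concave with $S(0+)=\lambda/8$, and the cost is at least $r_E^2/2$. Hence the cost increases continuously from $\lambda/8$ to infinity as $E$ increases.

\begin{theorem}\label{th2}
For either algorithm with a constant $\lambda>0$, the following limits hold in probability.
\begin{enumerate}
\item[(i)] If $\lambda<8\gamma$ then $h\Te\to S'(E)$, where $E$ is the unique solution of $S(E)-ES'(E)=\gamma$.
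\item[(ii)] If $\lambda\ge8\gamma$ then $\ln\Te/\ln N\to3+\lambda/8-\gamma$.
\end{enumerate}
\end{theorem}

Trapping therefore sets in at
\begin{equation}
\eta_c=\frac{8b}{a}\,\frac{\ln n}{N^2}\ .
\end{equation}
For $\gamma=1$, a learning rate of $2\eta_c$ already raises the escape time to $N^{4+o(1)}$.

For $\gamma=0$, part (ii) proves an Arrhenius law for the single source model, with factor $\exp(a\nu/8b)$ when $\nu=\eta N^2$ is of order $\ln N$. This exponent is twice the value $\Delta U/D$ given by \citet{rattray02}. His $D$ is the variance per unit time, for which the appropriate exponent is $2\Delta U/D$.

\subsection{Symmetric fixed points}
\label{sec_sym}

After the initial escape the dynamics could still be delayed at a saddle point where several overlaps have equal magnitude. For a cubic non-linearity this delay is negligible. Fix $\epsilon_0\in(0,1)$ and let $\Ts$ be the first $t$ at which $\max_{j\le n}|R_j|\ge1-\epsilon_0$.

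\begin{theorem}\label{th3}
Suppose that $\phi$ is an odd cubic polynomial and that the source distribution has at least five points in its support. Then theorems~\ref{th1} and~\ref{th2} hold with $\Ts$ in place of $\Te$.
\end{theorem}

It is shown in appendix~\ref{appD} that $\Ts-\Te=O(N^3/L^5)$ for the learning rates used in the upper bounds. The condition on the support ensures that there are fluctuations available to break a tie.

\section{Conclusion}

The initial transient of on-line ICA was solved in two cases where the number of relevant overlaps grows with the data dimension. The shortest escape time, a schedule achieving it, the critical learning rate and the trapping exponent were obtained explicitly. Stochastic trapping was found to affect the square equivariant algorithm in the same way as the Hebbian rule, and its $N$ outputs shorten the transient by only a factor of order $\ln^2N$. Fluctuations create the trap, but they also provide the fastest route out of it.

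The results are asymptotic in $\ln N$ and no claim is made about their accuracy in small systems. The constant in the adaptive bound is not claimed to be sharp. The lower bounds concern rules~(\ref{hebb}) and~(\ref{equi}); other methods, based on spectral initialisation or a smoothed contrast, need only about $N^2$ examples \citep{auddy23,ricci25}. Square algorithms with several non-Gaussian sources, or without the orthogonality constraint, involve further couplings between the overlaps and are not covered by this analysis.

\begin{thebibliography}{99}
\bibitem[Amari et~al.(1996)]{amari96} Amari, S., Cichocki, A., and Yang, H.~H. (1996). A new learning algorithm for blind signal separation. \emph{Advances in Neural Information Processing Systems}, 8.
\bibitem[Auddy and Yuan(2023)]{auddy23} Auddy, A. and Yuan, M. (2023). Large dimensional independent component analysis: statistical optimality and computational tractability. arXiv:2303.18156.
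\bibitem[Basalyga and Rattray(2003)]{basalyga03} Basalyga, G. and Rattray, M. (2003). Statistical dynamics of on-line independent component analysis. \emph{J. Mach. Learn. Res.}, 4:1393--1410.
\bibitem[Ben~Arous et~al.(2024)]{benarous24} Ben~Arous, G., Gerbelot, C., and Piccolo, V. (2024). Stochastic gradient descent in high dimensions for multi-spiked tensor PCA. arXiv:2410.18162.
\bibitem[Ben~Arous et~al.(2021)]{benarous21} Ben~Arous, G., Gheissari, R., and Jagannath, A. (2021). Online stochastic gradient descent on non-convex losses from high-dimensional inference. \emph{J. Mach. Learn. Res.}, 22.
\bibitem[Brito(2026)]{brito26} Brito, C.~S. (2026). Scaling of learning time for high dimensional inputs. arXiv:2603.01184.
\bibitem[Cardoso and Laheld(1996)]{cardoso96} Cardoso, J.-F. and Laheld, B. (1996). Equivariant adaptive source separation. \emph{IEEE Trans. Signal Process.}, 44:3017--3030.
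\bibitem[Freedman(1975)]{freedman} Freedman, D.~A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.}, 3:100--118.
\bibitem[Freidlin and Wentzell(1984)]{freidlin} Freidlin, M.~I. and Wentzell, A.~D. (1984). \emph{Random Perturbations of Dynamical Systems}. Springer.
\bibitem[Hyv\"arinen and Oja(1998)]{hyva98} Hyv\"arinen, A. and Oja, E. (1998). Independent component analysis by general nonlinear Hebbian-like learning rules. \emph{Signal Processing}, 64:301--313.
\bibitem[Li and Jordan(2021)]{li21} Li, C.~J. and Jordan, M.~I. (2021). Stochastic approximation for online tensorial independent component analysis. \emph{Conference on Learning Theory}. arXiv:2012.14415.
\bibitem[Rattray(2002)]{rattray02} Rattray, M. (2002). Stochastic trapping in a solvable model of on-line independent component analysis. \emph{Neural Computation}, 14:421--435.
\bibitem[Ren et~al.(2025)]{ren25} Ren, Y., Nichani, E., Wu, D., and Lee, J.~D. (2025). Emergence and scaling laws in SGD learning of shallow neural networks. arXiv:2504.19983.
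\bibitem[Ricci et~al.(2025)]{ricci25} Ricci, F., Bardone, L., and Goldt, S. (2025). Feature learning from non-Gaussian inputs: the case of independent component analysis in high dimensions. arXiv:2503.23896.
\bibitem[Saad and Rattray(1997)]{saad97} Saad, D. and Rattray, M. (1997). Globally optimal parameters for on-line learning in multilayer neural networks. \emph{Phys. Rev. Lett.}, 79:2578--2581.
\bibitem[Wang and Lu(2017)]{wang17} Wang, C. and Lu, Y.~M. (2017). The scaling limit of high-dimensional online independent component analysis. arXiv:1710.05384.
\end{thebibliography}

\appendix

\section{Moments of a single learning step}

In the appendices $C$ and $c$ denote positive constants independent of $N$, and ``with high probability'' means with probability tending to one. Expectations of increments are conditional on the past. The notation $X=\Om(x)$ means that $(\E|X|^i)^{1/i}\le C_ix$ for every $i$. By Rosenthal's inequality, a combination of independent centred $\Om(1)$ variables with a unit coefficient vector is $\Om(1)$.

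Put $\varsigma=1$ for the Hebbian rule and $\varsigma=(1+a\eta^2N^2/8)^{-1/2}$ for the equivariant rule, so that $c\le\varsigma\le1$. Below, $\lambda$ is computed from $\varsigma\eta$ in equation~(\ref{scale}). Then $h\lambda^2=aN\varsigma^2\eta^2\le C/N$. When $\lambda$ is bounded, $\varsigma\to1$ and this distinction is absorbed by the error terms.

\begin{lemma}\label{step}
The following hold uniformly in $\bm R$, in unit vectors $\bm e$, in $j\le n$ and in $\eta\le\mu/N$.

(a) $\bm e\cdot\Delta\bm R=\Om(\eta)$.

(b) Before $\Te$, with $q=(1+o(1))\sum_{i\le n}R_i^2\rho_i^2\ge0$,
\begin{align}
\E\Delta\rho_j&=h\varsigma\lambda\rho_j\left[(1+o(1))\rho_j^2-q\right]-\tfrac12h\lambda^2\left[(1+o(1))\rho_j+O(L^{-1/2})\right] ,\label{drift}\\
\E(\Delta\rho_j)^2&=(1+o(1))\,h\lambda^2/L\ .\label{var}
\end{align}

(c) Under the conditions of theorem~\ref{th3}, for bounded $\lambda$ and all $\bm R$,
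\begin{equation}
\E\Delta R_j=\eta G(R_j)+O(\eta^2\sqrt N)\ ,\qquad G(x)=bx(x^2-Q)+P(x)\ ,\qquad Q=\sum_{i\le n}R_i^4\ .
\label{cubic}
\end{equation}
Here $P$ is odd, is the same for all $j$, and has $|P'|\le CL/N$ on $[-1,1]$. Moreover $\E(\bm e\cdot\Delta\bm R)^2\ge c\eta^2$ whenever $|\bm e\cdot\bm R|\le\frac12$.
\end{lemma}

\begin{proof}
Let $y=R_js+Y$, where $s$ is a non-Gaussian source and $Y=\Om(1)$ is independent of it. Taylor expansion about $Y$ gives
\begin{equation}
\Psi_j\equiv\E[\phi(y)s]-R_j\E\phi'(y)=\tfrac16\kappa_4R_j^3\,\E\phi'''(Y)+O(R_j^4)\ .
\label{psi}
\end{equation}
In both uses below $Y$ is asymptotically standard Gaussian before $\Te$, by Lindeberg's theorem, so $\Psi_j=(b+o(1))R_j^3$. For cubic $\phi$ one has $\Psi_j=bR_j^3$ exactly, for all $\bm R$. For a Gaussian source $\Psi_j=0$.

\emph{Hebbian rule.} The squared denominator in equation~(\ref{hebb}) is $1+X$ with $X=2\eta y\phi+\eta^2\phi^2|\bm s|^2=\Om(\eta)$. The event $|X|>\frac12$ has probability $O(\eta^i)$ for every $i$, and $|\Delta\bm R|\le2$ always. Expanding in $X$ and using $|\bm s|^2=N+\Om(\sqrt N)$,
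\begin{equation}
\bm e\cdot\Delta\bm R=\eta\phi(y)(\bm e\cdot\bm s-y\,\bm e\cdot\bm R)-\tfrac12\eta^2N\phi^2(y)\,\bm e\cdot\bm R+\Om(\eta^2\sqrt N)\ .
\label{hstep}
\end{equation}
This proves (a). For the $j$th coordinate, writing $y=\sum_iR_is_i$ shows that the first term has mean $\eta(\Psi_j-R_j\sum_iR_i\Psi_i)$. Before $\Te$, both $\E\phi^2(y)$ and $\E[\phi^2(y)(s_j-yR_j)^2]$ tend to $a$. Part (b) follows on rescaling. Equation~(\ref{cubic}) holds with $P(x)=-\frac12\eta N x\,\E\phi^2(y)$.

\emph{Equivariant rule.} Adding a linear function to $\phi$ does not change $\bm\Omega$. We may therefore assume $\langle\phi'\rangle=\langle z\phi\rangle=0$, so that $a_0\equiv\langle\phi^2\rangle=a/2$. Write $\bm g=\bm\phi(\bm y)$, $s=\bm R\cdot\bm y$ and $\chi=\bm R\cdot\bm g$. Since $\bm\Omega^3=-\omega^2\bm\Omega$ with $\omega^2=|\bm g|^2|\bm y|^2-(\bm g\cdot\bm y)^2$,
\begin{gather*}
\Delta\bm R=\frac{\eta\bm\Omega\bm R+\frac12\eta^2\bm\Omega^2\bm R}{1+\eta^2\omega^2/4}\ ,\qquad\bm\Omega\bm R=s\bm g-\chi\bm y\ ,\\
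\bm\Omega^2\bm R=(\bm g\cdot\bm y)(s\bm g+\chi\bm y)-|\bm y|^2\chi\bm g-|\bm g|^2s\bm y\ .
\end{gather*}
One can write $\bm y=\bm z+(s-\bm R\cdot\bm z)\bm R$ with $\bm z$ standard Gaussian, so $y_i-z_i=\Om(|R_i|)$. Comparison with $\bm z$ shows that $\bm e\cdot\bm y$ and $\bm e\cdot\bm g$ are $\Om(1)$. It also shows that $|\bm y|^2-N$, $|\bm g|^2-a_0N$ and $\bm g\cdot\bm y$ are $\Om(\sqrt N)$. Hence $\omega^2=a_0N^2+\Om(N^{3/2})$ and
\begin{equation}
\bm e\cdot\Delta\bm R=\varsigma^2\eta\,\bm e\cdot(s\bm g-\chi\bm y)-\tfrac12\varsigma^2\eta^2N\,\bm e\cdot(\chi\bm g+a_0s\bm y)+\Om(\eta^2\sqrt N)\ ,
\label{estep}
\end{equation}
which proves (a).

Gaussian integration by parts at fixed $s$ gives $\E[g_jy_i]=R_i\Psi_j$ for $i\ne j$. Thus $\E[sg_j-\chi y_j]=\Psi_j-R_j\sum_iR_i\Psi_i$, as before. Also $\E[sy_j]=R_j$ and
\[
\E[\chi g_j]=R_j\E g_j^2+\sum_{i\neq j}R_i\,\Phi(R_j,R_i)\ ,\qquad\Phi(R_j,R_i)\equiv\E[g_jg_i]\ .
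\]
The pair $(y_j,y_i)$ has the law of $s\bm u+(\bm I-\bm u\bm u^\tr)^{1/2}(z_j,z_i)^\tr$ with $\bm u=(R_j,R_i)^\tr$. So $\Phi$ is odd in each argument and twice continuously differentiable near the origin, where its mixed derivative is $\langle\phi'\rangle^2-\langle\phi'\rangle\langle z\phi\rangle=0$. Before $\Te$ it follows that $\Phi=o(|R_jR_i|)$ and $\E[\chi g_j]=(a_0+o(1))R_j$. This gives equation~(\ref{drift}). For cubic $\phi$, both $\Phi$ and $\E g_j^2$ are polynomials. Adding and subtracting the term $i=j$ then expresses $\E[\chi g_j]$ as an odd polynomial in $R_j$ with bounded coefficients common to all $j$. This gives equation~(\ref{cubic}).

For the variance, replace the component of $\bm y$ in the plane of $\bm R$ and the $j$th axis by an independent Gaussian. The result is a standard Gaussian vector $\bm z'$, independent of $(s,y_j)$, with $y_i=z_i'+\zeta R_i$ for $i\ne j$ and $\zeta=\Om(1)$. Then
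\[
\chi=\bm R\cdot\bm\phi(\bm z')+\zeta\sum_{i\ne j}R_i^2\phi'(z_i')+\Om(\max|R_i|)=\bm R\cdot\bm\phi(\bm z')+\Om(\max|R_i|)\ .
\]
Up to vanishing errors, $s$, $y_j$ and $\chi$ are therefore independent and centred, with $y_j$ standard Gaussian and $\E\chi^2=a_0$. The second moment matrix of $(sg_j,\chi y_j,\chi g_j,sy_j)$ tends to $\mathrm{diag}(a_0,a_0,a_0^2,1)$. Equation~(\ref{estep}) now gives $\E(\Delta R_j)^2\sim2a_0\varsigma^4\eta^2(1+a_0\eta^2N^2/4)=a\varsigma^2\eta^2$, which is equation~(\ref{var}).

\emph{Variance bound in (c).} In both~(\ref{hstep}) and~(\ref{estep}), $\bm e\cdot\Delta\bm R/\eta$ is a quartic polynomial in the sources plus $\Om(L/N)$. Let $\sum_{|\alpha|=4}c_\alpha\bm s^\alpha$ be its leading form. Expand the polynomial in products of the monic orthogonal polynomials of the sources, which have non-zero norm up to degree four by the support condition. This shows that its mean square is at least $c\sum_\alpha\alpha!\,c_\alpha^2$. The latter sum is invariant under orthogonal changes of variable. Up to a constant factor, the two leading forms are $(\bm R\cdot\bm s)^3(\bm e_\perp\cdot\bm s)$ and $\sum_{i,l}(e_iR_l-R_ie_l)y_i^3y_l$, where $\bm e_\perp=\bm e-(\bm e\cdot\bm R)\bm R$. The sums are $6|\bm e_\perp|^2$ and $12|\bm e_\perp|^2$ respectively.
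\end{proof}

Two consequences will be used repeatedly. First, let $f$ be bounded with a bounded Lipschitz derivative $p$, and put $F=N^{f(\rho_j)}$. Then
\begin{equation}
\E\Delta F/F=Lp\,\E\Delta\rho_j+\tfrac12L^2p^2\,\E(\Delta\rho_j)^2+O(h\lambda^2)\ .
\label{gen}
\end{equation}
Indeed $X=L\Delta f=Lp\Delta\rho_j+O(L(\Delta\rho_j)^2)$, and $X=\Om(\lambda\sqrt{hL})$ with $h\lambda^2\le C/N$. Expand $\exp X$ to second order when $|X|\le1$. On the complement $\exp X\le N^C$, and a high moment of $X$ shows that the contribution is $o(h\lambda^2)$.

Second, let ${\cal M}_t$ be a martingale with increments $\Om(\eta)$ and let $N\le J\le N^4$. Then
\begin{equation}
\max_{t,t'\le J}|{\cal M}_t-{\cal M}_{t'}|\le C\eta\sqrt{JL}\quad\mbox{with probability at least }1-N^{-3}\ .
\label{mart}
\end{equation}
To see this, truncate the increments at $\eta N^{1/4}$ and recentre them. The probability of any truncation, and the recentring relative to $\eta$, are smaller than any power of $1/N$. Then apply the maximal inequality of \citet{freedman}, which bounds the probability of exceeding $x$ by $\exp(-x^2/2(V+Kx))$ for increments bounded by $K$ and total conditional variance at most $V$.

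\section{Lower bounds on the escape time}

For a constant $\Lambda$, let $T_\Lambda$ be the first time at which $\max_{j\le n}|\rho_j|\ge\Lambda$. For large $N$ one has $T_\Lambda\le\Te$.

\begin{lemma}\label{lyap}
Let $0<\ell\le\Lambda$ and $0<\theta<1$. Let $p_0$ be Lipschitz on $[0,\ell]$, with $c\rho\le p_0(\rho)\le\rho$ and $H(\rho,p_0(\rho),\lambda)\le E$ for all the values of $\lambda$ in use. Suppose that either $E>0$, or $E=0$ and $\lambda$ is bounded away from zero. Continue $p_0$ linearly to zero on $[\ell,\ell+1]$, set it to zero thereafter, and put $f(\rho)=\theta\int_0^{|\rho|}p_0$. Then for large $N$, whenever $t<T_\Lambda$ and $|\rho_j|\le\ell$, the function $F=N^{f(\rho_j)}$ satisfies
\begin{equation}
\E\Delta F\le hLE\,F-h\lambda^2F+Ch\lambda^2\ .
\label{foster}
\end{equation}
\end{lemma}

\begin{proof}
By symmetry take $\rho=\rho_j\ge0$. Substitute lemma~\ref{step}(b) into equation~(\ref{gen}) and use $q\ge0$ and $\varsigma\le1$. This gives
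\[
\frac{\E\Delta F}{hF}\le L\left[H(\rho,\theta p_0,\lambda)+o(1)(\lambda+\lambda^2)\rho^2\right]+C\lambda^2(\rho\sqrt L+1)\ .
\]
Now
\[
H(\rho,\theta p_0,\lambda)=\theta H(\rho,p_0,\lambda)-\tfrac12\theta(1-\theta)\lambda^2p_0^2\le\theta E-c\lambda^2\rho^2\ .
\]
The $o(1)$ term is absorbed using $\lambda\le1+\lambda^2$ if $E>0$, and $\lambda\le C\lambda^2$ otherwise. Hence $\E\Delta F/(hF)\le LE+\lambda^2(C-cL\rho^2)$. The last bracket is below $-1$ unless $L\rho^2$ is bounded, and in that case $F\le\exp(L\rho^2/2)$ is bounded.
\end{proof}

For $U_t=N^{-E\tau}F(\rho_j(t))$, equation~(\ref{foster}) implies
\begin{equation}
\E[U_{t+1}\,|\,\mbox{past}]\le(1-\tfrac12h\lambda_t^2)U_t+Ch\lambda_t^2\ .
\label{rec}
\end{equation}
Initially the even moments of $\sqrt NR_j$ are at most those of a standard Gaussian, so $\E U_0\le(1-\theta)^{-1/2}$. Suppose that $\sum_{t\le\tau/h}h\lambda_t^2\le D$ for a deterministic $D$. Optional stopping then gives, for adaptive rates as well as schedules,
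\begin{equation}
\Pr\left(|\rho_j|\mbox{ reaches }\ell\mbox{ by time }\min(\tau/h,T_\Lambda)\right)\le(\E U_0+CD)\,N^{E\tau-f(\ell)}\ .
\label{hit}
\end{equation}

\paragraph{Theorem~\ref{th1}(iii).} Take $p_0=p_*$, for which $H\le E$ for every $\lambda$, and choose $(2E)^{1/3}=\beta/k$. By equation~(\ref{ints}), $\int_0^\infty p_*=\beta+Ek^3/\beta^2$. For any $\tau<k^3/\beta^2$ one can therefore take $\theta$ close to one and $\ell$ large so that
\begin{equation}
f(\ell)>\beta+E\tau\ .
\label{margin}
\end{equation}
One can always use $D=CN^2$. Set $\Lambda=\ell$ and $\beta=\gamma+2$, and sum equation~(\ref{hit}) over $j\le n$. This gives $\Pr(T_\Lambda\le\tau/h)\to0$.

\paragraph{Theorem~\ref{th1}(i).} Choose $\theta$ and $\ell$ satisfying equation~(\ref{margin}) with $\beta=\gamma$. Put $\Lambda^2=\ell^2+40$ and apply lemma~\ref{lyap} with $p_*$ on the whole of $[0,\Lambda]$. As $\lambda_t$ is deterministic, equation~(\ref{rec}) can be averaged and iterated to give $\E[U_t;\,t\le T_\Lambda]\le C$ for all $t$. At each deterministic $t\le\tau/h$, therefore,
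\begin{equation}
\Pr\left(t\le T_\Lambda,\ \max_{j\le n}|\rho_j(t)|\ge\ell\right)\le CN^{\gamma+E\tau-f(\ell)}\to0\ .
\label{grid}
\end{equation}
Apply the lemma a second time on $[0,\Lambda]$, with $p_0=\rho/2$, $\theta=\frac12$ and $E'=\Lambda^6/2$, so that the exponent function is $\rho^2/8$. From any state with $\max|\rho_j|<\ell$, equation~(\ref{hit}) bounds the probability of reaching $\Lambda$ within scaled time $1/E'$ by
\[
Cn\,(N^{\ell^2/8}+N^2)\,N^{1-\Lambda^2/8}\le C/N\ .
\]
Cover $[0,\tau]$ with a fixed number of intervals of length at most $1/E'$, and use equation~(\ref{grid}) at the start of each. Again $\Pr(T_\Lambda\le\tau/h)\to0$.

\paragraph{Lower bounds in theorem~\ref{th2}.} Here $D=O(1+\tau)$, and we set $\Lambda=\ell$. For part (i) take $p_0=\min(\rho,p_E)$. This has $H\le E$, because $H$ is convex in $p$ and vanishes at $p=0$. As $f(\ell)$ can be made arbitrarily close to $S(E)$, equation~(\ref{hit}) excludes escape by any time $\tau<(S(E)-\gamma)/E=S'(E)$.

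For part (ii) take $p_0=\rho-2\rho^3/\lambda$ and $\ell<\sqrt{\lambda/2}$. Then $H=0$, and $f(\ell)$ can be made arbitrarily close to $\lambda/8$. If $\lambda>8\gamma$, equation~(\ref{hit}) excludes escape by $\tau=N^\beta$ for any $\beta<\lambda/8-\gamma$. If $\lambda=8\gamma$, use theorem~\ref{th1}(i).

\section{Upper bounds on the escape time}

In this appendix the schedule is a fixed continuous function $\lambda(\tau)$ with values in an interval $[\lambda_-,\lambda_+]\subset(0,\infty)$, and $\Lambda$ is a large constant. It is first shown that most overlaps remain small, so that the coupling $q$ is weak.

\begin{lemma}\label{bulk}
Let $\gamma>0$, $0<\beta<\lambda_-/8$ and $\delta>0$. There is a $c>0$ such that, with high probability, at every $t\le\min(T_\Lambda,N^\beta/h)$ at most $nN^{-c}$ of the $|\rho_j|$ exceed $\delta$.
\end{lemma}

\begin{proof}
Take $p_0=\rho-2\rho^3/\lambda_-$ and $\ell<\sqrt{\lambda_-/2}$. Then $H=\lambda p_0\rho^3(1-\lambda/\lambda_-)\le0$. Discard an index permanently once $|\rho_j|$ has reached $\ell$. Choose $\ell$ and $\theta$ so that $f(\ell)>\beta$. By equation~(\ref{hit}) and Markov's inequality, at most $nN^{-c}$ indices are discarded, with high probability.

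Now apply lemma~\ref{lyap} with $\theta$ so small that $F\le n^{1/4}$ everywhere. Let $Y_t$ be the sum of $F(\rho_j)$ over the indices not yet discarded. Before $T_\Lambda$,
\[
Y_{t+1}\le(1-h\lambda_-^2)Y_t+Chn+\xi_{t+1}\ ,
\]
where $\xi$ is the centred sum of the increments $\Delta F$, and is set to zero after $T_\Lambda$. Lemma~\ref{step}(a) and Taylor's theorem give
\[
\xi=\Om(\sqrt h\,Ln^{3/4})+\Om(hLn^{5/4})=\Om(\sqrt h\,Ln^{3/4})\ .
\]
By Burkholder's inequality, $\sum_{t'\le t}(1-h\lambda_-^2)^{t-t'}\xi_{t'}=\Om(Ln^{3/4})$. A high moment and a union bound show that this sum is below $n$ for all $t\le N^\beta/h$, with high probability. Also $Y_0\le nL$ with high probability, so $Y_t\le CnL$ throughout. At most $CnLN^{-f(\delta)}$ of the remaining indices can then have $|\rho_j|>\delta$.
\end{proof}

Let $T'$ be the earlier of $T_\Lambda$ and the first time at which the bound in lemma~\ref{bulk} fails. If $\gamma=0$, let $T'=T_\Lambda$. In either case $q\le2\delta^2$ before $T'$, for large $N$.

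Consider an increasing solution $r\ge0$ of equation~(\ref{path}) with $u$ continuous and $r(\tau_1)=\Lambda+1$. The number of overlaps close to this path is measured by
\[
Z_t=\sum_{j\le n}F_j\ ,\qquad F_j=N^{-B(\rho_j-r(\tau))^2/2}\ .
\]
For $|\rho_j-r|>2\Lambda+2$ the square is smoothly levelled off to a constant. The rounding of times to integers is suppressed.

\begin{lemma}\label{tube}
Fix $\epsilon>0$, take $B$ large enough and then $\delta$ small enough, and let $0\le\tau_2\le\tau_1$. The following hold uniformly in $\tau_2$ and in the starting state.

(a) Suppose $Z_0\ge N^{\gamma-r(0)^2/2-\epsilon}$ and $I(\tau_2)\le\gamma-4\epsilon$. Then with high probability either $T'\le\tau_2/h$, or at time $\tau_2$ some $\rho_j$ lies within $\sqrt{2/B}$ of $r(\tau_2)$.

(b) Suppose that at time $\tau_2$ some $\rho_j$ lies within $\sqrt{2/B}$ of $r(\tau_2)$. Then $T'\le\tau_1/h$ with probability at least $N^{-[I(\tau_1)-I(\tau_2)]-3\epsilon}$.
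\end{lemma}

\begin{proof}
Put $\epsilon'=\epsilon/(3\tau_1)$. Apply equation~(\ref{gen}) to $\rho_j-r$, with $p=-B(\rho_j-r)$. The values of $\lambda\rho^3-\frac12\lambda^2\rho$ at $\rho_j$ and at $r$ differ by at most $C|p|/B$, where $C$ does not depend on $B$. Before $T'$, therefore,
\begin{equation}
\frac{\E\Delta F_j}{hLF_j}\ge-\lambda|p|(|u|+2\delta^2\Lambda)+\left(\tfrac12\lambda^2-\frac CB\right)p^2-o(1)\ge-\tfrac12u^2-\epsilon'\ .
\label{sub}
\end{equation}
The last step is a minimisation over $p$, and holds for all large $B$ and small $\delta$.

(a) Since $F_j\le1$ and $hLZ\le1$, lemma~\ref{step}(a) gives
\[
\Delta Z=\Om\Big(\big(hL\textstyle\sum_jF_j^2\big)^{1/2}\Big)+\Om(hLZ)=\Om(\sqrt{hLZ})\ .
\]
Write $Z'=Z+\Delta Z$ and use the identity $Z/Z'=1-\Delta Z/Z+(\Delta Z)^2/(ZZ')$. One always has $Z'\ge N^{-C}$. If $Z\ge L$, the event $Z'<Z/2$ has probability smaller than any power of $1/N$. So while $Z\ge L$ and $t<T'$,
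\[
\E[Z/Z']\le1+hL(\tfrac12u^2+2\epsilon')\ .
\]
It follows that $Z_t^{-1}N^{-I(\tau)-3\epsilon'\tau}$ is a positive supermartingale, when stopped at $T'$ or on first having $Z<L$. With probability at least $1-N^{-\epsilon}$ it never exceeds $N^\epsilon$ times its initial value. On this event $Z_t\ge N^{\gamma-I(\tau)-3\epsilon}\ge N^\epsilon$ for $\tau\le\tau_2$, up to and including the stopping time. The process is thus not stopped by $Z<L$. Finally, $Z\ge1$ implies that some $F_j\ge1/N$, which is the claim.

(b) Use the single function $F_j$ with $\sqrt B$ in place of $B$. At time $\tau_2$ it is at least $N^{-1/\sqrt B}\ge N^{-\epsilon}$. By equation~(\ref{sub}), $F_jN^{I(\tau)+3\epsilon'\tau}$ stopped at $T'$ is a submartingale. If $T'>\tau_1/h$ then $F_j\le N^{-\sqrt B/3}$ at time $\tau_1$. Hence
\[
N^{-\epsilon}\le N^{I(\tau_1)-I(\tau_2)+\epsilon}\left[\Pr(T'\le\tau_1/h)+N^{-\sqrt B/3}\right] ,
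\]
and the result follows for large $B$.
\end{proof}

\begin{lemma}\label{grow}
Let $\Lambda$ be large enough, depending on $\lambda_\pm$. Suppose that at time $T_\Lambda$ at most $N^{1-c}$ of the $|\rho_j|$ exceed one. Then $h(\Te-T_\Lambda)\le9/(\lambda_-\Lambda^2)$ with high probability.
\end{lemma}

\begin{proof}
By equation~(\ref{mart}), with high probability the martingale parts of all the $\rho_j$ vary by at most a constant $C_1$ during one unit of scaled time. This constant does not depend on $\Lambda$. Work before $\Te$, in the interval of length $9/(\lambda_-\Lambda^2)$ following $T_\Lambda$.

An overlap with $1\le|\rho_j|\le C_1+2$ has outward drift at most $Ch$ per step, since $q\ge0$. For large $\Lambda$, those starting in $[-1,1]$ therefore stay below $C_1+2$ in magnitude. The others contribute $O(N^{-c}L^{11})$ to $q$. Thus $q\le(C_1+3)^2$, and for large $\Lambda$ the drift is at least $\frac12h\lambda_-\rho_j^3$ whenever $\rho_j\ge\Lambda/2$.

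Take an overlap which starts above $\Lambda$, changing its sign if necessary, and let $\tilde\rho$ be this overlap minus its martingale part. By induction $\tilde\rho\ge\Lambda$, $\rho_j\ge\tilde\rho/2$ and $\Delta\tilde\rho\ge h\lambda_-\tilde\rho^3/16$. Since $h\tilde\rho^2\to0$, the quantity $\tilde\rho^{-2}$ decreases by at least $(1-o(1))h\lambda_-/8$ at each step. It starts at or below $\Lambda^{-2}$, so this cannot continue for the whole interval.
\end{proof}

These lemmas combine as follows. Suppose that an increasing path reaches infinity at time $\tau_\infty$ with total cost less than $\gamma$. Write the initial state as $\bm z/|\bm z|$ with $\bm z$ standard Gaussian. Binomial concentration shows that, with high probability, $N^{\gamma-r(0)^2/2-o(1)}$ of the $\rho_j$ lie within $2/\sqrt L$ of $r(0)$. Each of these has $F_j\ge\exp(-2B)$, so lemma~\ref{tube}(a) applies with $\tau_2=\tau_1$ and gives $T'\le\tau_1/h$. By lemma~\ref{bulk}, $T'=T_\Lambda$ and the hypothesis of lemma~\ref{grow} holds. As $\Lambda$ is arbitrarily large,
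\begin{equation}
h\Te\le\tau_\infty+\epsilon\quad\mbox{with high probability, for every }\epsilon>0\ .
\label{upper}
\end{equation}

\paragraph{Theorem~\ref{th1}(ii).} Take $(2E)^{1/3}$ slightly below $\gamma/k$. Follow equation~(\ref{opt}) from a small $r(0)>0$ to a large value $r=\ell$. Then hold $\lambda$ fixed and continue with equation~(\ref{const}) for the same $E$, which keeps $u$ continuous. On this last part $v\ge r^3/4$ and $p_E\le E/(\lambda v)$, so its duration and cost tend to zero as $\ell\to\infty$. By equation~(\ref{ints}), the total cost can be kept below $\gamma$ while $\tau_\infty$ is arbitrarily close to $k^3/\gamma^2$. Equation~(\ref{upper}) completes the proof.

\paragraph{Upper bounds in theorem~\ref{th2}.} For part (i), apply equation~(\ref{upper}) to the path~(\ref{const}) starting from $r_E$, with $E$ slightly below the stated solution.

For part (ii), start the path~(\ref{const}) from zero. Its cost is at most $\int_0^\infty p_E$, which tends to $\lambda/8$ as $E\to0$. Choose $E$ so that the cost is at most $\lambda/8+\epsilon$, and divide time into blocks of scaled length $\tau_1$.

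Suppose first that $\gamma>0$, and take $\epsilon<\gamma/9$. At the start of any block before $T'$, at least $n/2$ of the overlaps lie in $[-\delta,\delta]$. Thus $Z_0\ge N^{\gamma-\epsilon}$ for small $\delta$. Let $\tau_2$ be the last time in $[0,\tau_1]$ with $I\le\gamma-4\epsilon$. The two parts of lemma~\ref{tube} show that $T'$ occurs in the block with conditional probability at least $\frac12N^{-(\lambda/8-\gamma)-8\epsilon}$. Hence $hT'\le N^\beta$ with high probability, where $\beta=\lambda/8-\gamma+9\epsilon<\lambda/8$. Lemmas~\ref{bulk} and~\ref{grow} then give $h\Te\le N^\beta+1$.

If $\gamma=0$, then at the start of each block the single overlap equals $\pm r(\tau_2)$ for some $\tau_2$. Lemma~\ref{tube}(b) applies directly, after a change of sign if necessary, and lemma~\ref{grow} gives the same conclusion.

\section{Escape from symmetric fixed points}
\label{appD}

Since $\Ts\ge\Te$, only the upper bounds in theorem~\ref{th3} need proof. The learning rates concerned lie within constant factors of $\bar\eta\equiv L/N^2$. Let $m_t=\max_{j\le n}|R_j|$, and suppose that at some stopping time its value is $m\in[L^3/\sqrt N,1-\epsilon_0]$. Put $c_0=\epsilon_0/100$ and $J=\lceil L^2/(\bar\eta m^2)\rceil$. It will be shown that $m_t$ reaches $(1+c_0)m$ within $2J$ steps, with probability $1-O(1/N)$. Repeating this $O(L)$ times and summing the geometric series gives $\Ts-\Te=O(N^3/L^5)=o(1/h)$, as required. All processes below are stopped when $m_t$ reaches $(1+c_0)m$.

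\paragraph{Two overlaps cannot both stay large.} Fix $i\ne j$ and take $R_i$ and $R_j$ to be positive initially; other signs are treated in the same way. Let $d=R_i-R_j$, and consider the period during which both overlaps stay at or above $0.9m$. In this range $G'\ge bm^2$, because $Q\le m_t^2$. By lemma~\ref{step},
\[
\E\Delta d=\Gamma_td+O(\bar\eta^2\sqrt N)\ ,\quad\Gamma_t\ge c\bar\eta m^2\ ,\quad\Delta d=\Om(\bar\eta)\ ,\quad\E(\Delta d)^2\ge c\bar\eta^2\ .
\]
Let $V=(d^2+w^2)^{-1/2}$ with $w^2=C_2\bar\eta/m^2$. One has $|V'''|\le CV/w^3$ and $V(d+x)\le V(d)(1+|x|/w)$. Taylor expansion gives
\[
\frac{\E\Delta V}{V}=-\frac{\Gamma_td^2}{d^2+w^2}+\frac{2d^2-w^2}{2(d^2+w^2)^2}\,\E(\Delta d)^2+O\!\left(\frac{\bar\eta^2\sqrt N}{w}+\frac{\bar\eta^3}{w^3}\right) ,
\]
and the error is $o(\bar\eta m^2)$. If $d^2>w^2/4$, the first term is below $-\Gamma_t/5$ and dominates the second for large $C_2$. If $d^2\le w^2/4$, the second term is below $-c\bar\eta^2/w^2$. In both cases $\E\Delta V\le-c\bar\eta m^2V$. Since $\frac12\le V\le1/w$, the period lasts for $J$ steps with probability at most $2w^{-1}\exp(-cL^2)$. A union bound excludes this for all pairs.

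\paragraph{The largest overlap must grow.} Over any part of the $2J$ steps, the term $P$ and the error term in equation~(\ref{cubic}) contribute $O(m/L^3)$ to each overlap. By equation~(\ref{mart}), with probability $1-O(N^{-2})$ all the martingale parts contribute $O(\bar\eta\sqrt{JL})=O(m/L^4)$. The same holds for the martingale formed by selecting, before each step, the largest overlap together with its sign. Suppose that $m_t<(1+c_0)m$ throughout. The increment of $m_t$ is at least that of the selected overlap, and $Q\le m_t^2$, so
\begin{equation}
m_t\ge(1-o(1))m\qquad\mbox{and}\qquad\sum_t\eta_t\,b\,m_t(m_t^2-Q_t)\le2c_0m\ .
\label{budget}
\end{equation}
The outward cubic drift $b|R_j|(R_j^2-Q)$ of any overlap is at most $bm_t(m_t^2-Q)$. By equation~(\ref{budget}), no overlap can therefore climb from $0.9m$ to $0.95m$ in magnitude. An overlap which exceeds $0.95m$ at some time must have stayed at or above $0.9m$, with a fixed sign, since the start.

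By the previous paragraph, at most one overlap exceeds $0.95m$ at each of the last $J$ steps. During these steps
\[
m_t^2-Q_t\ge(1-m_t^2)\left(m_t^2-(0.95m)^2\right)\ge cm^2\ .
\]
The sum in equation~(\ref{budget}) is then at least $c\bar\eta m^3J\ge cL^2m$. This is a contradiction for large $N$, and theorem~\ref{th3} follows.

\end{document}
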